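\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Space-Charge-Limited Flows]{Existence and Edge Singularity of Space-Charge-Limited Flows in a Strong Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady electron beam drawn from a finite cathode in a planar diode with a strong axial magnetic field. The potential solves $\Delta u=j(x)/\sqrt u$, and the unknown current density $j$ must make the electric field vanish on the cathode. We first prove that this overdetermined problem has a solution for every bounded Lipschitz cathode, in any dimension and with no smallness or symmetry assumption. The current density is smooth and positive inside the cathode. We then show that, for every regular solution, it blows up at a $C^1$ edge between two powers of the distance with exponents in $(-\frac12,0)$. This answers the existence and blow-up questions that go back to Rokhlenko, Lebowitz and Brezis. The main new ingredient is a pair of nonlocal maximum principles for two first order expressions in $u$ which have the same trace on the cathode.
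\end{abstract}

\maketitle

\section{Introduction and main results}

The current in a vacuum diode is limited by the charge of the electrons already in the gap. Child \cite{Ch} and Langmuir \cite{La} computed the limiting current between two infinite planes, and Degond and Raviart \cite{DR} derived their law from the Vlasov--Poisson system. For a cathode of finite size no explicit solution is known. Corrections to the total current were proposed in \cite{LLG,Lau}. Umstattd and Luginsland \cite{UL} computed flows in which the field vanishes on the whole emitting surface, and found that the current density develops high ``wings'' at the edge. Self-similar edge profiles for unconfined beams were studied in \cite{BZ}, and infinitely thin beams in \cite{LLC}.

Rokhlenko and Lebowitz \cite{RL} considered a beam confined by a strong magnetic field, for which the problem reduces to one elliptic equation with an unknown coefficient, and they constructed approximate solutions. As recorded in \cite{Di}, Brezis proposed the rigorous study of this model in 2003. The questions are whether a suitable current density exists and whether it must be infinite at the edge. The closest earlier work is that of D\'{\i}az \cite{Di}, who considers one half of a two dimensional device and imposes the one dimensional profile as a Dirichlet datum on the axis. His main theorem states the existence of a solution with zero field on the cathode for the prescribed currents $j=A|x|^{-\beta}$, where $|x|$ is the distance to the edge and $A>0$, $\beta\ge0$ are small. Since the Dirichlet datum takes the place of the symmetry condition, this does not solve the problem in the whole device. Nor does it show that a singularity is necessary; see also Remark \ref{rem}.

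In this paper we treat the whole device. The electrodes are $\{y=0\}$ and $\{y=1\}$, and $x\in\R^n$, $n\geq1$, is the transverse variable. Electrons leave the cathode at rest and move parallel to the $y$-axis with speed proportional to $\sqrt u$, where $u$ is the potential. The current density $j$ is constant along their paths, so that in dimensionless form
\begin{equation}\label{eq}
\Delta u=\frac{j(x)}{\sqrt u},\qquad u>0,\qquad \Delta=\Delta_x+\p_y^2 .
\end{equation}

Let us first recall the one dimensional flow. If $u=u(y)$ and $u(0)=u'(0)=0$, multiplication by $u'$ gives $(u')^2=4j\sqrt u$. Hence
\begin{equation}\label{CL}
u=Ay^{4/3},\qquad j=\tfrac49A^{3/2},
\end{equation}
and $u(1)=1$ selects the Child--Langmuir value $j=4/9$.

Now let $D$ be either $\R^n$ or a product of bounded open intervals, and put $\Omega=D\times(0,1)$. The emitting part of the cathode is a nonempty bounded open set $\omega$ with $\bar\omega\subset D$. We look for a pair $(u,j)$ which solves \eqref{eq} in $\Omega$ and satisfies
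\begin{equation}\label{bc}
\begin{cases}
u(x,0)=0,\quad u(x,1)=1, & x\in D,\\
u=y & \text{on }\p D\times(0,1),\\
j(x)>0,\quad \p_yu(x,0)=0, & x\in\omega,\\
j(x)=0, & x\in D\setminus\omega .
\end{cases}
\end{equation}
For $D=\R^n$ the second line means that $u-y\to0$ uniformly as $|x|\to\infty$. When $n=1$ and $\omega$ is an interval, this is the problem of \cite{RL} with infinite ledges if $D=\R$, and the original problem stated in the introduction of \cite{Di} if $D$ is an interval.

\begin{definition}
A pair $(u,j)\in C(\bar\Omega)\times L^1(D)$ is a \emph{regular solution} if \eqref{eq} holds in distributions, \eqref{bc} holds, and $U=y^{-4/3}u$ extends to a positive, locally H\"older continuous function on $\omega\times[0,1)$ with $j=\frac49U(\cdot,0)^{3/2}$ in $\omega$.
\end{definition}

Thus a regular solution behaves like \eqref{CL} above each emitting point. Write $d(x)=\operatorname{dist}(x,\p\omega)$. Our main results are the following.

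\begin{theorem}\label{thm1}
Assume that $\p\omega$ has zero $(n-\frac12)$-dimensional Hausdorff measure, as is the case for Lipschitz sets. Then the problem \eqref{eq}, \eqref{bc} has a regular solution. Every regular solution has the following properties.

(i) $u\in C^{1,1/2}_{\rm loc}(\Omega)$, the quotient $u/y$ is nondecreasing in $y$, and $y^2/2\le u\le y$.

(ii) $j\in C^\infty(\omega)$ and, locally uniformly in $x\in\omega$,
\[
u(x,y)=\big(\tfrac94j(x)\big)^{2/3}y^{4/3}+O(y^{10/3})\qquad\text{as }y\to0 .
\]

(iii) $c\min\{d,1\}\le j\le C\min\{d,1\}^{-1/2}$ in $\omega$, where $c,C>0$ depend only on $n$.
\end{theorem}

\begin{theorem}\label{thm2}
There are exponents $0<\beta_1\le\beta_2<\frac12$, depending only on $n$, with the following property. If $\omega$ has $C^1$ boundary, then every regular solution satisfies
\begin{equation}\label{wings}
c\,d(x)^{-\beta_1}\le j(x)\le C\,d(x)^{-\beta_2},\qquad x\in\omega,
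\end{equation}
where $c,C>0$ depend only on $n$, $\omega$ and $D$.
\end{theorem}

For $n=1$ the hypothesis means that $\omega$ is a finite union of intervals with disjoint closures. We do not prove uniqueness, and we do not determine the exact exponent.

\begin{remark}\label{rem}
The proof of Theorem \ref{thm2} is local. It shows that $j$ is unbounded at the edge for any solution which is regular there and has $u/y$ nondecreasing, whatever the lateral data are. In this class the value $\beta=0$, which is allowed in the statement of \cite[Theorem 1]{Di}, cannot occur. We make no use of that theorem.
\end{remark}

The difficulty is that $j$ is determined only implicitly and the right side of \eqref{eq} decreases in $u$. We eliminate $j$ by differentiating in $y$, as is customary for inverse source problems \cite{Is}. The quotient $U$ appears in \cite{RL}, and powers such as $u^{3/4}$ are a standard change of unknown for equations with a power-type absorption \cite{AP}. Replacing a transported quantity by a boundary trace of the unknown, so as to obtain a nonlocal elliptic equation with a Robin condition, is a technique known from transonic shock problems \cite{LXY,WY}. The new point is the choice of the two quantities
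\[
P=\big(\p_y(y^{-1/3}u)\big)^{3/4},\qquad p=\p_y(u^{3/4}).
\]
They are ordered, $P\le p$, and both equal $\frac32\sqrt j$ on the cathode. We show that $P$ obeys a minimum principle and $p$ a maximum principle. Together these give a Harnack inequality and a H\"older estimate for $j$. After division by an explicit weight, the minimum principle extends across the edge of the beam, and this forces the blow-up.

Section 2 derives the equations for $P$ and $p$ and the basic properties of solutions. In Section 3 we solve an approximate problem and prove the maximum principles. Section 4 contains the a priori estimates and the proofs of both theorems.

\section{Reformulation of the problem}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n$, and $f\approx g$ means $cg\le f\le Cg$. The balls $B_r(x)$ lie in $\R^n$, and $B_r=B_r(0)$. We write
\[
j=\tfrac49A^{3/2},\qquad a=A^{3/4},\qquad L=\Delta+\frac2{3y}\p_y,
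\]
and introduce
\[
U=y^{-4/3}u,\quad Q=\p_y(yU),\quad P=Q^{3/4},\quad w=u^{3/4},\quad p=\p_yw .
\]
For the flow \eqref{CL} one has $U=Q=A$ and $P=p=a$.

\begin{lemma}\label{lem:id}
Let $u$ be a smooth solution of \eqref{eq} with $j\ge0$, and set $\theta=(A/U)^{3/2}$. Then
\begin{gather}
L(yU)=\frac2{3y}(A+N),\qquad N=\tfrac13\big(U+2A^{3/2}U^{-1/2}\big)-A,\label{eqU}\\
y^2LQ=\tfrac29\big(4Q-2U-\theta(U+Q)\big),\label{eqQ}\\
3w\Delta w+|\nabla w|^2=a^2,\label{eqw}\\
3w^2\Delta p+2w\nabla w\cdot\nabla p=p\,(|\nabla w|^2-a^2).\label{eqp}
\end{gather}
If in addition $yu_y\ge u$, then $Q\ge\frac23U$, $P\le p$, and
\begin{equation}\label{eqP}
y^2LP\le\tfrac23(P-a)-c_*(p-P).
\end{equation}
Here $c_*=0$ is always admissible. If $A,U,Q\in[K^{-1},K]$, one may take $c_*=c_*(K)>0$.
\end{lemma}

\begin{proof}
With $V=yU$ we have $u=y^{1/3}V$ and $\Delta u=y^{1/3}(LV-\frac2{9y}U)$, which gives \eqref{eqU}. Differentiating it in $y$ and using $yU_y=Q-U$, we get \eqref{eqQ}. Substituting $u=w^{4/3}$ into \eqref{eq} gives \eqref{eqw}, and its $y$-derivative gives \eqref{eqp}.

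Next, $Q=U(yu_y/u-\frac13)\ge\frac23U$. The arithmetic-geometric mean inequality yields
\[
2U+\theta(U+Q)=2U+2\theta\sqrt{UQ}+\theta(\sqrt Q-\sqrt U)^2\ge4aQ^{1/4}+\theta(\sqrt Q-\sqrt U)^2 .
\]
By concavity $LP\le\frac34Q^{-1/4}LQ$. Hence
\[
y^2LP\le\tfrac23(P-a)-\tfrac16\theta Q^{-1/4}(\sqrt Q-\sqrt U)^2 .
\]
Finally, $p=\frac34QU^{-1/4}+\frac14U^{3/4}$ is the tangent line of $Q\mapsto Q^{3/4}$ at $Q=U$. So $p\ge P$, and $p-P\le C(K)(Q-U)^2$ if $U,Q\in[K^{-1},K]$.
\end{proof}

We shall often use two elementary facts. First, suppose that \eqref{eq} holds with $j\geq0$ and $u\le\Lambda y$ in $B_{2\rho}(x)\times(\rho,4\rho)$. Testing the equation with a cutoff function equal to one on $B_\rho(x)\times(2\rho,3\rho)$ gives
\begin{equation}\label{morrey}
\int_{B_\rho(x)}j\le C\Lambda^{3/2}\rho^{\,n-1/2}.
\end{equation}
Second, suppose that $v$ is bounded in an open subset of $\R^{n+1}$, and that the integral of $|\Delta v|$ over every ball of radius $\rho$ is at most $\Lambda\rho^{n+1/2}$. Then $v\in C^{1,1/2}_{\rm loc}$, with norm controlled by $\Lambda+\sup|v|$. This follows by estimating the Newtonian potential on dyadic shells. Thus, if \eqref{morrey} holds at all small scales and $u$ is locally bounded between positive constants, then $u$ is locally bounded in $C^{1,1/2}$. The same is true of $u_y$, since
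\begin{equation}\label{eqE}
\Delta u_y=-\tfrac12ju^{-3/2}u_y .
\end{equation}

\begin{lemma}\label{lem:mon}
Every regular solution satisfies assertion (i) of Theorem \ref{thm1}.
\end{lemma}

\begin{proof}
Since $u$ is subharmonic, $u\le y$, and \eqref{morrey} holds with $\Lambda=1$. Hence $u,u_y\in C^{1,1/2}_{\rm loc}(\Omega)$. Odd reflection of $u-y$ shows that $u$ is $C^1$ up to the anode $\{y=1\}$ and up to the lateral faces, for $y>0$. If $D=\R^n$, then $\nabla(u-y)\to0$ at infinity.

For $0<s<1$ let $v_s=u(x,y+s)-u(x,y)$ in $D\times(0,1-s)$. On the boundary and at infinity, $v_s\ge\min\{s,\inf_xu(x,s)\}>0$. If $v_s\ge0$, then $v_s$ is superharmonic by \eqref{eq}, so the same positive lower bound holds inside. Since $v_s>0$ for $s$ near $1$, continuity in $s$ gives $v_s>0$ for all $s$. Thus $u_y\ge0$.

The function $H=yu_y-u$ satisfies, in the weak sense,
\begin{equation}\label{eqH}
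\Delta H-\frac2yH_y=y\,\p_y\Delta u-\Delta u ,
\end{equation}
and the right side is nonpositive. On the anode $u_y\ge1$, so $H\ge0$. Also $H=0$ on the lateral boundary, and $H\ge-\tau$ on $\{y=\tau\}$. The weak maximum principle gives $H\ge-\tau$ for $y>\tau$, and hence $H\ge0$. By \eqref{eqE} the function $u_y$ is superharmonic, and the same argument gives $u_y\ge y$. Therefore $u\ge y^2/2$.
\end{proof}

The next lemma improves H\"older continuity at the cathode to smoothness.

\begin{lemma}\label{lem:smooth}
Let $B$ be a ball and $0<\alpha<1$. Suppose that $U\in C^\alpha(\bar B\times[0,h])$ is positive and that $u=y^{4/3}U$ solves \eqref{eq} with $A=U(\cdot,0)$. Then $A\in C^\infty(B)$, and $|U-A|+|Q-A|=O(y^2)$ locally uniformly in $B$.
\end{lemma}

\begin{proof}
Equation \eqref{eqU} holds in distributions. Moreover $N=(U-A)^2\Theta(U,A)$, where $\Theta$ is smooth in the positive quadrant.

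Step 1: Gain of regularity in $x$. Assume that $U(\cdot,y)$ is bounded in $H^s(B)$ for $0\le y\le h$; this is true for $s=0$. We show that $\zeta U(\cdot,y)$ is bounded in $H^{s+\alpha/2}(\R^n)$ for $y\le h/4$ and every $\zeta\in C_c^\infty(B)$. Choose $\eta\in C_c^\infty([0,h))$ with $\eta=1$ on $[0,h/2]$. Then
\[
L(\zeta\eta\,yU)=\frac2{3y}(\zeta A+g),
\]
where $g(\cdot,y)$ is bounded in $L^2$ for $y\ge h/2$, and
\[
g=\zeta N+\tfrac32y^2\big(2\nabla\zeta\cdot\nabla_xU+U\Delta\zeta\big)\qquad\text{for }y\le h/2 .
\]
The space $H^s\cap L^\infty$ is locally stable under smooth compositions, and
$\|f_1f_2\|_{H^s}\le C(\|f_1\|_\infty\|f_2\|_{H^s}+\|f_1\|_{H^s}\|f_2\|_\infty)$; see \cite[Chapter 2]{BCD}. Consequently $\|\zeta N\|_{H^s}\le C\|U(\cdot,y)-A\|_\infty\le Cy^\alpha$. Here and below in this proof the constants depend on the data. If $\Pi_\lambda$ is the Fourier projection to $\lambda\le|\xi|\le2\lambda$, with $\lambda$ large, we obtain
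\begin{equation}\label{gk}
\|\Pi_\lambda g(\cdot,y)\|_{2}\le C\lambda^{-s}(y^\alpha+\lambda y^2)\le C\lambda^{-s-\alpha}(1+\lambda y)^2,\qquad y\le h/2 .
\end{equation}

Let $v(\xi,y)$ be the Fourier transform in $x$ of $\zeta\eta\,yU$, and let $f=\widehat{\zeta A}+\hat g$. With $\mu=|\xi|$,
\[
v''+\frac2{3y}v'-\mu^2v=\frac2{3y}f,\qquad |v|\le Cy,\qquad v=0\ \text{ for }y\ge h .
\]
The homogeneous equation has the solutions $I(\mu y)$ and $K(\mu y)$, where $I(t)=t^{1/6}I_{1/6}(t)$ and $K(t)=t^{1/6}K_{1/6}(t)$ are given by modified Bessel functions. Up to positive factors, they behave like $t^{1/3}$ and $1$ at zero, and like $t^{-1/3}e^{\pm t}$ at infinity. No nontrivial combination of them is $O(y)$ at zero. Hence
\[
v(y)=\tfrac23\mu^{-1/3}\int_0^y\big(I(\mu y)K(\mu t)-K(\mu y)I(\mu t)\big)t^{-1/3}f(t)\,dt .
\]
Dividing by $I(\mu y)$ and letting $y\to\infty$, we find $\int_0^\infty K(\mu t)t^{-1/3}f\,dt=0$. This identity expresses $\widehat{\zeta A}$ in terms of $\hat g$. It also allows us to replace $\int_0^y$ by $-\int_y^\infty$ in the first term of $v$. For $\lambda\le\mu\le2\lambda$ it follows that
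\begin{align*}
|\widehat{\zeta A}|&\le C\lambda\int_0^\infty(\lambda t)^{-1/3}e^{-\lambda t/2}|\hat g|\,dt,\\
|v|/y&\le Cy^{-2/3}\int_0^yt^{-1/3}|f|\,dt&&\text{if }\lambda y\le1,\\
|v|/y&\le C(\lambda y)^{-2}\lambda\int_0^\infty\big(1+(\lambda t)^{-1/3}\big)e^{-\lambda|y-t|/2}|f|\,dt&&\text{if }\lambda y\ge1 .
\end{align*}
Take $L^2$ norms over $\lambda\le|\xi|\le2\lambda$, and use Minkowski's inequality and \eqref{gk}. For $y\le h/4$, the range $t\ge h/2$ contributes an exponentially small term. We get first $\|\Pi_\lambda(\zeta A)\|_2\le C\lambda^{-s-\alpha}$, and then $\|\Pi_\lambda(\zeta U)(\cdot,y)\|_2\le C\lambda^{-s-\alpha}$. This proves the claim.

Step 2: The expansion in $y$. Iterating Step 1 on smaller cylinders shows that $A$ is smooth and that $\Delta_xU$ is bounded near each point of $B\times\{0\}$. For $Y=U-A$, equation \eqref{eqU} reads
\[
(y\p_y+1)(y\p_y+\tfrac23)Y=-y^2\Delta_xU+\tfrac23N .
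\]
The homogeneous solutions $y^{-1}$ and $y^{-2/3}$ are unbounded, while $Y$ is bounded. Integrating from $y=0$ therefore gives
\[
|Y|+|yY_y|\le Cy^2+C\sup_{t\le y}|Y(x,t)|^2 .
\]
Since $Y=O(y^\alpha)$, the last term can be absorbed. As $Q-A=Y+yY_y$, the lemma follows.
\end{proof}

We now describe two local classes which contain both the regular solutions and their approximations. They depend on a parameter $\delta\ge0$, and we write
\[
Z_r(x_0)=B_r(x_0)\times(\delta,r),\qquad Z_r=Z_r(0).
\]

\begin{definition}\label{def2}
Let $u$ be a continuous solution of \eqref{eq} in $B\times(\delta,h)$, with $0\le j\in L^1_{\rm loc}(B)$.

(a) The solution is \emph{monotone} if $u/y$ is nondecreasing in $y$. If $\delta>0$, we also require that $u$ be continuous up to $y=\delta$ and that $j\le\delta^{-2}u(\cdot,\delta)^{3/2}$.

(b) The solution is \emph{emitting} if it is monotone, $A$ is smooth and positive, and the following holds. If $\delta>0$, then $u$ is smooth up to $y=\delta$ and $U=Q=A$ there. If $\delta=0$, then $|U-A|+|Q-A|=O(y^2)$ locally uniformly.
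\end{definition}

For an emitting solution, $P=p=a$ on $\{y=\delta\}$. When $\delta=0$, both $P$ and $p$ equal $a+O(y^2)$. By Lemmas \ref{lem:mon} and \ref{lem:smooth}, a regular solution is monotone with $\delta=0$, and it is emitting above $\omega$. Both classes are invariant under rigid motions in $x$ and under the scaling
\begin{equation}\label{scale}
u\mapsto\lambda u(rx,ry),\qquad j\mapsto\lambda^{3/2}r^2j(rx),\qquad\delta\mapsto\delta/r .
\end{equation}

We shall use the weak Harnack inequality \cite[Theorem 8.18]{GT} in the following form. Let $v\ge0$ satisfy $\Delta v+b\cdot\nabla v\le\Lambda v$ in a domain, with $|b|\le\Lambda$. Then the integral of $v$ over a compact subset is bounded by a constant times its infimum over that subset. The constant depends only on $\Lambda$ and the two sets.

\begin{lemma}\label{lem:har}
Let $0<\tau<1$ and $\delta\le\tau/8$. Let $u$ be monotone in $Z_4$ with $u(0,1)=1$. Then $u\le C_\tau y$ in $Z_2$, and
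\[
u\ge C_\tau^{-1}\ \text{ on }\bar B_1\times[\tau,1],\qquad\|u\|_{C^{1,1/2}(\bar B_1\times[\tau,1])}\le C_\tau ,
\]
where $C_\tau$ depends only on $n$ and $\tau$. Moreover $u_y$ is of class $C^1$.
\end{lemma}

\begin{proof}
Since $\Delta u$ is nonincreasing in $y$, the function $u_y\ge0$ is superharmonic. Let $e$ be its infimum on $W=\bar B_3\times[\tau/4,3]$. Then $\int_Wu_y\le C_\tau e$. Because $u\le yu_y$ and $u$ is subharmonic, we get $u\le C_\tau e$ on $B_2\times[\tau/2,2]$. Integration in $y$ gives $u\ge\tau e/4$ on the same set. Hence $e$ is comparable to $u(0,1)=1$, and monotonicity gives $u\le C_\tau y$ in $Z_2$.

For $x\in B_{3/2}$ and $\delta\le\rho\le\frac14$ we may now apply \eqref{morrey}. For $\rho<\delta$ the same bound follows from $j\le C_\tau\delta^{-1/2}$. The remaining assertions follow from the discussion after \eqref{morrey}.
\end{proof}

\section{Approximation scheme and the nonlocal maximum principles}

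In the first part of this section we construct approximate solutions, by moving the cathode to the height $\delta$ and imposing the law \eqref{CL} there. The other two parts contain the maximum principles.

\subsection{Approximation scheme}
Let $0<\delta<\frac18$. Choose $\chi\in C_c^\infty(\omega)$ with $0\le\chi\le1$ and $\chi=1$ on $\{x\in\omega:d(x)\ge\delta\}$. In $\Omega_\delta=D\times(\delta,1)$ consider
\begin{equation}\label{app}
\begin{cases}
\Delta u=j/\sqrt u,\qquad j(x)=\frac49\delta^{-2}\chi(x)\,u(x,\delta)^{3/2},\\
\delta u_y=(1+\frac13\chi)\,u\quad\text{on }\{y=\delta\},\\
u=y\quad\text{on the rest of }\p\Omega_\delta\text{ and at infinity}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:app}
The problem \eqref{app} has a smooth monotone solution with $\frac12(y-\delta)^2\le u\le y$. This solution is emitting above every ball on which $\chi=1$.
\end{lemma}

\begin{proof}
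Put $k_0=\frac49\delta^{-2}$. Let $\mathcal K$ be the closed convex set of continuous functions $k$ on $\bar\Omega_\delta$ which are nonincreasing in $y$ and satisfy $0\le k\le k_0\chi$. For $k\in\mathcal K$, the Lax--Milgram theorem gives a unique solution of $\Delta u=ku$ with the boundary conditions in \eqref{app} and with $u-y\in H^1$.

The function $y$ is a supersolution. The positive solution of $\phi''=k_0\phi$, $\delta\phi'(\delta)=\frac43\phi(\delta)$, $\phi(1)=1$ is a subsolution. Thus $\phi\le u\le y$. By the $W^{2,q}$ estimates, and by odd reflection of $u-y$ across the lateral faces, $u$ is bounded in $C^{1,1/2}$ up to the boundary, uniformly in $k$. If $D=\R^n$, then $u-y$ and its gradient vanish at infinity.

By the identity \eqref{eqH}, the function $H=yu_y-u$ satisfies
\[
\Delta H-\frac2yH_y-kH=yu\,\p_yk\le0
\]
in the weak sense. We have $H=\frac13\chi u\ge0$ on $\{y=\delta\}$, $H\ge0$ on the anode, and $H=0$ on the lateral boundary. Hence $H\ge0$. In particular $u$ increases with $y$, so that
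\[
Tk=k_0\chi(x)\big(u(x,\delta)/u(x,y)\big)^{3/2}
\]
belongs to $\mathcal K$. The map $T$ is continuous and compact in the uniform norm. Schauder's theorem provides a fixed point, and the corresponding $u$ solves \eqref{app}. It is smooth by a bootstrap argument.

By \eqref{eqE} the function $u_y$ is superharmonic. Comparison gives $u_y\ge y-\delta$, which proves the lower bound. Where $\chi=1$, the first two lines of \eqref{app} say exactly that $A=U=Q$ on $\{y=\delta\}$.
\end{proof}

\subsection{Maximum principles above the cathode}
In this subsection $u$ is emitting above a ball containing $\bar B$, up to a height greater than $h$. We set $Z=\bar B\times[\delta,h]$, and we denote by $\Sigma$ the union of the top and the lateral side of $Z$.

If $\delta>0$, then $yU=\delta Q$ and $w=\delta p$ on the bottom. Evaluating \eqref{eqU} and \eqref{eqw} there gives $Q_y+\delta\Delta_xQ=0$, and hence
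\begin{equation}\label{bottom}
P_y+\delta\Delta_xP\le0,\qquad p_y+\delta\Delta_xp+\frac{\delta|\nabla_xp|^2}{3p}=0\qquad\text{on }\{y=\delta\}.
\end{equation}

\begin{lemma}\label{lem:min}
For $\kappa>0$ and $x_0\in\R^n$, the minimum of $P+\kappa(|x-x_0|^2-ny^2)$ over $Z$ is attained on $\Sigma$.
\end{lemma}

\begin{proof}
It suffices to prove this for $F=P+\kappa(|x-x_0|^2-ny^2)-\eps y$ with $\eps>0$. At an interior minimum we have
\[
y^2LP\ge\tfrac43n\kappa y^2+\tfrac23\eps y .
\]
The inequality $F(x,y)\le F(x,\delta)$ gives $P-a\le n\kappa y^2+\eps y$. These two bounds contradict \eqref{eqP}.

At a minimum on the bottom with $\delta>0$, we have $P_y\ge2n\kappa\delta+\eps$ and $\Delta_xP\ge-2n\kappa$. This contradicts \eqref{bottom}. If $\delta=0$, then $F(x,y)-F(x,0)=-\eps y+O(y^2)$, so there is no minimum on the bottom.
\end{proof}

\begin{lemma}\label{lem:max}
Let $b,\eps>0$ and $\Phi\in C^2(B)$. The function $F=p+bw^2+\eps w-\Phi(x)$ cannot attain its supremum over $B\times[\delta,h]$ at a point with $y<h$ at which
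\begin{equation}\label{cond}
3|\Delta\Phi|+|\nabla\Phi|^2/p\le6bp^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the point is interior. There
\[
\nabla p=\nabla\Phi-(2bw+\eps)\nabla w,\qquad\Delta p\le\Delta\Phi-2b|\nabla w|^2-(2bw+\eps)\Delta w .
\]
Inserting these relations into \eqref{eqp} and using \eqref{eqw}, we get
\[
p(|\nabla w|^2-a^2)+(8bw^2+\eps w)|\nabla w|^2+(2bw^2+\eps w)a^2\le3w^2\Delta\Phi+2w\nabla_xw\cdot\nabla\Phi .
\]
Now $|\nabla w|^2=p^2+|\nabla_xw|^2$ and $2w\nabla_xw\cdot\nabla\Phi\le p|\nabla_xw|^2+w^2|\nabla\Phi|^2/p$. Therefore \eqref{cond} implies
\begin{equation}\label{aux}
p(p^2-a^2)+(8bw^2+\eps w)p^2+(2bw^2+\eps w)a^2\le6bw^2p^2 .
\end{equation}
This is impossible if $a\le p$. If $a>p$, the inequality $F(x,\delta)\le F(x,y)$ gives $a-p\le bw^2+\eps w$, and so
\[
p(a^2-p^2)\le(bw^2+\eps w)(a^2+p^2).
\]
The left side of \eqref{aux} is then at least $7bw^2p^2$, which is again a contradiction.

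Suppose next that the point lies on the bottom and $\delta>0$. On the bottom $F=p+b\delta^2p^2+\eps\delta p-\Phi$. Maximality in $x$ gives $|\nabla_xp|\le|\nabla\Phi|$ and $\Delta_xp\le|\Delta\Phi|$. By \eqref{bottom} and \eqref{cond}, $p_y\ge-2b\delta p^2$. Hence $F_y\ge\eps p>0$, which is impossible. If $\delta=0$, then $F(x,y)-F(x,0)=\eps ay+O(y^2)$ is positive for small $y$.
\end{proof}

\subsection{A minimum principle across the edge}
By a \emph{half-space solution} we mean a monotone solution in $\R^n\times(0,\infty)$, with $\delta=0$, which is emitting above $\{x_1<0\}$ and has $j=0$ on $\{x_1\ge0\}$. By Lemma \ref{lem:har}, it vanishes on $\{y=0\}$ and $Q\in C^1(\{y>0\})$.

In the vacuum region $\{x_1>0\}$, equation \eqref{eqQ} is linear:
\begin{equation}\label{vac}
y^2LQ=\frac89Q-\frac4{9y}\int_0^yQ(x,t)\,dt .
\end{equation}
Write $z=x_1+iy=|z|e^{i\vartheta}$. For $x_1\ge0$ and $\nu$ near $\frac43$, define
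\[
\bar u_\nu=\frac{\operatorname{Im}z^\nu}{\sin(\nu\pi/2)},\qquad q_\nu=\frac{\p_y(y^{-1/3}\bar u_\nu)}{\nu-\frac13}.
\]
Since $\bar u_\nu$ is harmonic, $q_\nu$ solves \eqref{vac}. On $\{x_1=0\}$ one computes
\begin{equation}\label{trace}
q_\nu=y^{\nu-4/3},\qquad\frac{\p_1q_\nu}{q_\nu}=\frac{\nu-\frac43}{\nu-\frac13}\cdot\frac{\nu\sin((\nu-1)\pi/2)}{y\sin(\nu\pi/2)} .
\end{equation}
Put $(\bar u,q)=(\bar u_{4/3},q_{4/3})$ for $x_1\ge0$, and $(\bar u,q)=(y^{4/3},1)$ for $x_1\le0$. Then $q=\p_y(y^{-1/3}\bar u)$ is homogeneous of degree zero. By \eqref{trace}, \emph{$q$ is of class $C^1$ in $\{y>0\}$, although $\p_1\bar u$ jumps across $\{x_1=0\}$}.

For $x_1>0$, the function $y^{2/3}\bar u_{yy}$ is a positive multiple of $\sin^{2/3}\vartheta\,\sin\frac{2\vartheta}3$, and so it increases with $y$. Hence
\[
0\le y\bar u_y-\bar u=\int_0^yt\,\bar u_{yy}\,dt\le\tfrac34y^2\bar u_{yy}.
\]
It follows that $y^{1/3}q=\bar u_y-\bar u/(3y)$ is positive and increasing in $y$. By homogeneity,
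\begin{equation}\label{qb}
x_1\p_1q=-yq_y\le\tfrac13q,\qquad\int_0^yq\,dt\le\tfrac32yq .
\end{equation}

Define the nonlocal operator
\[
\M f=\begin{cases}
Lf-\dfrac2{3y^2}\big(f-f(x,0)\big),&x_1<0,\\[3mm]
Lf+\dfrac{2\nabla q\cdot\nabla f}q-\dfrac4{9y^3q}\displaystyle\int_0^yq(x,t)\big(f(x,y)-f(x,t)\big)dt,&x_1>0 .
\end{cases}
\]
For a half-space solution we set $R=(Q/q)^{3/4}$. By \eqref{vac}, $\M(Q/q)=0$ for $x_1>0$. Concavity for $x_1>0$ and \eqref{eqP} for $x_1<0$ give
\begin{equation}\label{eqR}
\M R\le0\quad\text{for }x_1\ne0,\qquad 0<R\in C^1(\{y>0\}).
\end{equation}
Moreover, $R$ is continuous up to $y=0$ for $x_1\neq0$, with $R(x,y)-R(x,0)=O(y^2)$. For $x_1<0$ this follows from Definition \ref{def2}. For $x_1>0$, odd reflection and Hopf's lemma show that $y^{1/3}Q=u_y-u/(3y)$ is smooth, positive and even in $y$ near $y=0$, and the same is true of $y^{1/3}q$.

\begin{lemma}\label{lem:edge}
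There is $h_0=h_0(n)\in(0,\frac12)$ with the following property. If a half-space solution satisfies $R\ge m$ in $Z_1$, then
\[
R\ge m+\tfrac14\min_{\bar B_1\times\{h_0\}}(R-m)\qquad\text{in }Z_{h_0}.
\]
\end{lemma}

\begin{proof}
Step 1: A barrier which is infinite on the edge $\{z=0\}$. For $x_1>0$ let $\varphi=-\p_\nu\log q_\nu|_{\nu=4/3}$. Since $q\varphi$ solves \eqref{vac}, we have $\M\varphi=0$. The function $\varphi+\log|z|$ is a smooth even function of $\vartheta$. By \eqref{trace},
\[
\varphi(0^+,y)=-\log y,\qquad\p_1\varphi(0^+,y)=-\frac4{3\sqrt3\,y}.
\]
For $x_1<0$ let $s=y/|x_1|$ and $\varphi=c_0-\log|x_1|-g(s)$, where
\[
g(s)=\Big(\frac{1+s^2}{s^2}\Big)^{1/3}\int_0^s\Big(\frac{t^2}{1+t^2}\Big)^{1/3}\frac{t\,dt}{1+t^2},\qquad c_0=\lim_{s\to\infty}\big(g(s)-\log s\big).
\]
Then $g=O(s^2)$ at zero and $(1+s^2)g'+\frac2{3s}g=s$. A direct computation gives
\[
x_1^2\,\M\varphi=\frac d{ds}\Big(s-(1+s^2)g'-\frac{2g}{3s}\Big)=0,\qquad\p_1\varphi=\frac{|x_1|\,(1+\frac23g)}{|z|^2}.
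\]
In particular $\varphi(0^-,y)=-\log y$ and $\p_1\varphi(0^-,y)=0$.

Altogether, $\varphi$ is continuous off the edge, $\varphi+\log|z|$ is bounded, and $\varphi(x,y)-\varphi(x,0)=O(y^2)$ for $x_1\ne0$. The derivative $\p_1\varphi$ jumps downwards across $\{x_1=0\}$. After adding a constant, we may assume that $\varphi\ge0$ in $Z_1$.

Step 2: Comparison. Let $\kappa=1/(50n)$, $h_0=(\kappa/2)^{2/3}$, and
\[
\psi=\tfrac\kappa2+y^{3/2}-\kappa|x|^2 .
\]
For $x_1<0$ we have $\M y^{3/2}=\frac{13}{12}y^{-1/2}$ and $\M|x|^2=2n$. For $x_1>0$, the bounds \eqref{qb} give
\[
\M y^{3/2}\ge\big(\tfrac74-1-\tfrac23\big)y^{-1/2}=\tfrac1{12}y^{-1/2},\qquad\M|x|^2\le2n+\tfrac43 .
\]
Hence $\M\psi>0$ for $y\le1$ and $x_1\ne0$.

Let $\eta$ be the minimum in the statement; we may assume that $\eta>0$. On $\bar B_1\times[0,h_0]$ consider
\[
F=R-m-\frac\eta\kappa\psi+\eps\varphi,\qquad\eps>0 .
\]
Since $\psi\le\kappa$ on the top and $\psi\le0$ on the lateral side, $F\ge0$ on both. Also $F\to+\infty$ at the edge. If $F$ took a negative value, it would therefore attain a negative minimum at some other point. This point is not on the bottom, because
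\[
F(x,y)-F(x,0)=-\frac\eta\kappa y^{3/2}+O(y^2).
\]
It is not on $\{x_1=0\}$, because $\p_1F$ jumps downwards there. At any remaining point, minimality gives $\M F\ge0$, whereas \eqref{eqR} gives $\M F<0$. Thus $F\ge0$. We let $\eps\to0$ and use that $\psi\ge\kappa/4$ for $|x|\le\frac12$.
\end{proof}

\section{A priori estimates and proofs of main results}

We first combine the two maximum principles into an estimate which does not depend on $\delta$.

\begin{proposition}\label{prop:int}
There are $\alpha,\delta_0\in(0,1)$, depending only on $n$, with the following property. If $\delta\le\delta_0$ and $u$ is emitting in $Z_4$ with $u(0,1)=1$, then
\[
c\le U\le C,\qquad|U(X)-U(X')|\le C(|X-X'|+\delta)^\alpha
\]
for all $X,X'\in B_{1/4}\times[\delta,\frac14]$.
\end{proposition}

\begin{proof}
Step 1: Upper bound for $p$. By Lemma \ref{lem:har}, there is $K=K(n)$ such that $w\le K$ on $\bar B_1\times[\delta,1]$ and $p\le K$ on its top. We apply Lemma \ref{lem:max} in this cylinder with
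\[
b=1,\qquad\eps\le1,\qquad\Phi=\Lambda(1-|x|^2)^{-2},\qquad\Lambda\ge2(K^2+2K).
\]
Then $F<0$ on the top, and $F\to-\infty$ at the lateral side. At a point where $F>0$ we have $p\ge\Phi/2$, and hence
\[
3|\Delta\Phi|+|\nabla\Phi|^2/p\le C\Phi^2/\Lambda\le6p^2
\]
if $\Lambda=\Lambda(n)$ is large. So $F$ has no positive maximum. Therefore $p\le C$ on $B_{1/2}\times[\delta,1]$.

Step 2: Lower bound for $P$. Let $h_1=1/(4\sqrt n)$. By Lemma \ref{lem:har} and $Q\ge\frac23U$, there is $\eta=\eta(n)>0$ such that $P\ge\eta$ on $\bar B_1\times[h_1,1]$. For $x_0\in B_{1/2}$, we apply Lemma \ref{lem:min} on $\bar B_{1/2}(x_0)\times[\delta,h_1]$ with $\kappa=4\eta$. Since $P>0$, it gives $P(x_0,y)\ge\eta(1-4nh_1^2)=\frac34\eta$.

We have shown that $c\le P\le p\le C$ on $B_{1/2}\times[\delta,1]$. Note that
\[
yU=\delta A+\int_\delta^yQ\,dt,\qquad w=\delta a+\int_\delta^yp\,dt .
\]
Thus, on any cylinder standing on the bottom, $U^{3/4}$ and $a$ lie between $\inf P$ and $\sup p$. In particular $c\le U\le C$.

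Step 3: Decay of oscillation. For $x_0\in B_{1/4}$ and $r\le\frac14$, let
\[
m(r)=\inf_{Z_r(x_0)}P,\qquad M(r)=\sup_{Z_r(x_0)}p .
\]
We claim that there is $h=h(n)\in(0,\frac14)$ such that
\begin{equation}\label{osc}
M(hr)-m(hr)\le(1-c)\big(M(r)-m(r)\big)\qquad\text{if }\delta\le hr/32 .
\end{equation}
The scaling \eqref{scale} with $\lambda=r^{-4/3}$ preserves the values of $U$, $P$ and $p$. So we may take $x_0=0$ and $r=1$, keeping the bounds above in $Z_1$. Write $m=m(1)$ and $M=M(1)$. On $W=\bar B_{1/2}\times[h,\frac12]$ put
\[
\eta_1=\min_W(P-m),\qquad\eta_2=\min_W(M-p).
\]

Let $x'\in B_{1/4}$, and consider the cylinder $\bar B_{1/4}(x')\times[\delta,h]$. Lemma \ref{lem:min} with $\kappa=16\eta_1$ gives
\[
P(x',y)\ge m+\eta_1(1-16nh^2).
\]
Next take $\Phi=16\eta_2|x-x'|^2$ and $b=\Lambda\eta_2$ in Lemma \ref{lem:max}. Since $p\ge c$ and $\eta_2\le C$, condition \eqref{cond} holds everywhere if $\Lambda=\Lambda(n)$ is large. The maximum of $F$ is then attained on the top or the lateral side. Letting $\eps\to0$ and using $w\le Ch$, we get
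\[
p(x',y)\le M-\eta_2(1-Ch^2).
\]
These bounds are trivial if the corresponding $\eta_i$ vanishes. We now fix $h$ so small that
\begin{equation}\label{gain}
M(h)-m(h)\le M-m-\tfrac12(\eta_1+\eta_2).
\end{equation}

Since $m\le a\le M$ and $|\nabla w|\ge p$, it follows from \eqref{eqP} and \eqref{eqp} that
\begin{gather*}
y^2L(P-m)\le\tfrac23(P-m)-c\,(p-P),\\
3w^2\Delta(M-p)+2w\nabla w\cdot\nabla(M-p)\le p(M^2-p^2)\le C(M-p).
\end{gather*}
By Lemma \ref{lem:har}, $|\nabla w|\le C$ on $\bar B_1\times[h/4,1]$. The weak Harnack inequality on $W'=\bar B_{3/4}\times[h/2,\frac34]$ therefore gives
\[
\int_{W'}(P-m)\le C\eta_1,\qquad\int_{W'}(M-p)\le C\eta_2 .
\]
Testing the first differential inequality with a cutoff function supported in $W'$ and equal to one on $W$, we also obtain $\int_W(p-P)\le C\eta_1$. We add these three estimates over $W$. As $M-m=(M-p)+(p-P)+(P-m)$, the result is $M-m\le C(\eta_1+\eta_2)$. Together with \eqref{gain}, this proves \eqref{osc}.

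Step 4: The H\"older estimate. Iterating \eqref{osc}, we find $\gamma=\gamma(n)\in(0,1)$ such that the oscillation of $U$ on $Z_r(x_0)$ is at most $Cr^\gamma$ for $C\delta\le r\le\frac14$. Lemma \ref{lem:har}, applied at scale $y$, gives $|\nabla U|\le C/y$ for $y\ge C\delta$. Let $\rho=|X-X'|+\delta$, which we may assume to be small. We use the first estimate if the height of $X$ is at most $\sqrt\rho$, and the second one otherwise. The assertion follows with $\alpha=\gamma/2$.
\end{proof}

The following compactness lemma will be used both for $\delta\to0$ and for blow-up limits.

\begin{lemma}\label{lem:comp}
Let $(D',T)$ be $(D,1)$ or $(\R^n,\infty)$. Let $\omega'\subset D'$ be an open set whose boundary has zero $(n-\frac12)$-dimensional Hausdorff measure, and let $0\le\delta_k\to0$. Suppose that, for each ball $B$ with $\bar B\subset D'$ and each $h<T$, the following holds for large $k$. The pair $(u_k,j_k)$ is monotone in $B\times(\delta_k,h)$; it is emitting there if $\bar B\subset\omega'$; and $j_k=0$ in $B$ if $\bar B\cap\overline{\omega'}=\emptyset$. Suppose also that, on each compact subset of $D'\times(0,T)$, the $u_k$ lie between two positive constants for large $k$.

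Then a subsequence converges in $C^1_{\rm loc}$ to a monotone solution $(u,j)$ with $\delta=0$. This solution is emitting above $\omega'$, its quotient $U$ is locally H\"older continuous on $\omega'\times[0,T)$, and $j=0$ outside $\omega'$.
\end{lemma}

\begin{proof}
By monotonicity, $u_k/y$ is locally bounded uniformly in $k$. As in Lemma \ref{lem:har}, the $j_k$ satisfy \eqref{morrey} at all small scales, and the $u_k$ are locally bounded in $C^{1,1/2}$. Along a subsequence, $u_k\to u$ in $C^1_{\rm loc}$ and $j_k\,dx$ converges weakly to a measure $\mu$ supported in $\overline{\omega'}$. Thus $\Delta u=u^{-1/2}\,\mu\otimes dy$. The measure $\mu$ inherits the bound \eqref{morrey}, and so $\mu(\p\omega')=0$.

Above $\omega'$, Proposition \ref{prop:int} and the Arzel\`a--Ascoli argument show that $U_k$ converges locally uniformly up to the bottom. The limit $U$ is positive and locally H\"older continuous. Hence $\mu=\frac49U(\cdot,0)^{3/2}\,dx$ in $\omega'$. By Lemma \ref{lem:smooth}, the limit is emitting.
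\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We apply Lemma \ref{lem:comp}, with $\omega'=\omega$, to the solutions $u_\delta$ of Lemma \ref{lem:app} along a sequence $\delta\to0$. The limit solves \eqref{eq} and satisfies $y^2/2\le u\le y$. In particular it is continuous up to $\{y=0\}$ and vanishes there.

The functions $u_\delta-y$ vanish on the anode and on the lateral faces. By \eqref{morrey} and odd reflection, they are locally bounded in $C^{1,1/2}$ up to these parts of the boundary, away from $y=0$. So the limit has the same boundary values. If $D=\R^n$, then for large $|x|$ the function $u-y$ is bounded, harmonic, and zero on both electrodes; hence it tends to zero at infinity. Thus $(u,j)$ is a regular solution.

Now let $(u,j)$ be any regular solution. Assertion (i) is Lemma \ref{lem:mon}, and (ii) is Lemma \ref{lem:smooth}. Proposition \ref{prop:int} and the scaling \eqref{scale} give
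\begin{equation}\label{jU}
j(x)\approx U(x,r)^{3/2}=r^{-2}u(x,r)^{3/2},\qquad x\in\omega,\quad0<r\le\tfrac14\min\{d(x),1\}.
\end{equation}
Since $r^2/2\le u(x,r)\le r$, this implies (iii).
\end{proof}

The lower bound in Theorem \ref{thm2} rests on the following growth estimate.

\begin{proposition}\label{prop:half}
There is $\sigma=\sigma(n)>0$ such that every half-space solution satisfies
\[
U(0,r)\ge c\,r^{-\sigma}U(0,1),\qquad0<r\le1 .
\]
\end{proposition}

\begin{proof}
Let $m(r)=\inf_{Z_r}R$. By Lemma \ref{lem:har}, $m(r)\le R(0,r)\le CU(0,r)^{3/4}$. The same lemma and $Q\ge\frac23U$ give $R\ge cU(0,1)^{3/4}$ on $\bar B_1\times\{h_0\}$. Lemma \ref{lem:edge} with $m=0$ then yields $m(h_0)\ge cU(0,h_0)^{3/4}$. By scaling,
\begin{equation}\label{mU}
m(r)\approx U(0,r)^{3/4}\qquad\text{for all }r>0 .
\end{equation}

We claim that there is $c_1=c_1(n)>0$ such that
\begin{equation}\label{strict}
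\min_{\bar B_1\times\{h_0\}}R\ge(1+c_1)\,m(2).
\end{equation}
Suppose not, and take a sequence of half-space solutions with $u_k(0,1)=1$ for which the ratio of this minimum to $m_k(2)$ tends to one. By Lemmas \ref{lem:har} and \ref{lem:comp}, a subsequence converges in $C^1_{\rm loc}$ to a half-space solution $u$. By \eqref{mU} we may assume that $m_k(2)\to m>0$. Then $R\ge m$ in $Z_2$, with equality at an interior point.

We drop the nonnegative nonlocal terms in \eqref{eqR} and use \eqref{qb}. This gives
\[
L(R-m)+\frac{2\nabla q}q\cdot\nabla(R-m)-\frac2{3y^2}(R-m)\le0\qquad\text{in }Z_2\setminus\{x_1=0\}.
\]
Recall that $R$ is $C^1$ across $\{x_1=0\}$. The strong maximum principle and Hopf's lemma \cite[Theorem 3.5 and Lemma 3.4]{GT}, applied on the two sides, show that $R\equiv m$ in $Z_2$. Thus
\[
\p_y(y^{-1/3}u)=m^{4/3}\,\p_y(y^{-1/3}\bar u)\qquad\text{in }Z_2 .
\]
Both $y^{-1/3}u$ and $y^{-1/3}\bar u$ vanish at $y=0$, so $u=m^{4/3}\bar u$. This is impossible, because $u$ is of class $C^1$ and $\bar u$ is not. The claim is proved.

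Lemma \ref{lem:edge} with $m=m(2)$ and \eqref{strict} give $m(h_0)\ge(1+c_1/4)\,m(2)$. By scaling, $m(h_0r/2)\ge(1+c_1/4)\,m(r)$ for every $r>0$. We iterate this inequality and use \eqref{mU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $x\in\omega$ be close to $\p\omega$, and let $x_*\in\p\omega$ be a nearest point. By \eqref{jU} and Lemma \ref{lem:har},
\begin{equation}\label{red}
j(x)\approx U\big(x_*,d(x)\big)^{3/2}.
\end{equation}
Away from $\p\omega$, the estimate \eqref{wings} follows from Theorem \ref{thm1}(iii). It therefore suffices to bound $U(x_*,r)$ for $x_*\in\p\omega$ and $r\le r_0$, where $r_0=r_0(\omega,D)$ is small. The constants in \eqref{lo} and \eqref{up} below may depend on $r_0$.

Step 1: The lower bound. By Proposition \ref{prop:half}, there is $\tau=\tau(n)\in(0,1)$ such that $U(0,\tau)\ge3U(0,1)$ for all half-space solutions. We claim that, if $r_0$ is small, every regular solution satisfies
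\begin{equation}\label{dbl}
U(x_*,\tau r)\ge2U(x_*,r),\qquad x_*\in\p\omega,\quad r\le r_0 .
\end{equation}
Otherwise there are regular solutions $u_k$, points $x_k\in\p\omega$ and radii $r_k\to0$ which violate \eqref{dbl}. Let $O_k$ be an orthogonal map taking the first coordinate vector to the outer normal at $x_k$, and set
\[
\tilde u_k(x,y)=\frac{u_k(x_k+r_kO_kx,\,r_ky)}{u_k(x_k,r_k)} .
\]
Since $\p\omega$ is of class $C^1$, the rescaled cathodes converge to $\{x_1<0\}$. By Lemmas \ref{lem:har} and \ref{lem:comp}, a subsequence converges to a half-space solution with $U(0,\tau)\le2U(0,1)$. This contradicts the choice of $\tau$.

We iterate \eqref{dbl}, starting from $u(x_*,r_0)\ge r_0^2/2$, and use Lemma \ref{lem:har} for the intermediate radii. With $\sigma_1=\log2/\log(1/\tau)$ we obtain
\begin{equation}\label{lo}
U(x_*,r)\ge c\,r^{-\sigma_1},\qquad r\le r_0 .
\end{equation}

Step 2: The upper bound. Let $S(r)=\sup_{Z_r(x_*)}u/y$, so that $S\le1$. Fix $r\le r_0$, and rescale so that $x_*=0$, $r=1$ and $u(0,1)=1$. Then $S(1)\le C$ by Lemma \ref{lem:har}. If $r_0$ is small, $\omega\cap B_1$ contains a ball $B_{1/4}(x')$. By Proposition \ref{prop:int} and Lemma \ref{lem:har}, $j\ge c$ on $B_{1/8}(x')$.

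The function $v=S(1)y-u$ is nonnegative and superharmonic in $Z_1$, and $-\Delta v\ge c$ on $B_{1/8}(x')\times(\frac14,\frac12)$. We compare $v$ with the solution of the Dirichlet problem in $Z_1$ with this source and zero boundary values. Hopf's lemma gives $v\ge cy$ in $Z_{1/2}$, uniformly in $x'\in\bar B_{3/4}$. In the original variables this means that $S(r/2)\le(1-c)S(r)$. Hence there is $\gamma=\gamma(n)>0$ such that
\begin{equation}\label{up}
U(x_*,r)\le r^{-1/3}S(r)\le C\,r^{\gamma-1/3},\qquad r\le r_0 .
\end{equation}

Finally, \eqref{red}, \eqref{lo} and \eqref{up} give \eqref{wings} with
\[
\beta_1=\tfrac32\sigma_1>0,\qquad\beta_2=\tfrac12-\tfrac32\gamma<\tfrac12 .
\]
Since regular solutions exist by Theorem \ref{thm1}, necessarily $\beta_1\le\beta_2$. This completes the proof.
\end{proof}

\end{document}
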